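# Mixing rank-one actions of amenable locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free rank-one actions, mixing of all orders, are constructed for every non-compact group in a class that is closed under extensions and contains the solvable, the almost connected amenable, the elementary amenable and the residually finite amenable groups. Every countable amenable group is a direct factor of a group in this class. For a simply connected nilpotent Lie group $G$, the action can be chosen so that its restriction to each non-trivial closed subgroup $H$ is simple and commutes only with the centralizer of $H$ in $G$.

## 0. Introduction

All groups below are locally compact and second countable. All actions are Borel and preserve a standard probability measure. Refining a question of Rudolph on mixing actions of zero entropy, Danilenko posed the following.

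**Problem A** ([Da1, Problem 2]). *Determine the amenable groups that have a free mixing action of rank one.*

Let $T=(T_g)_{g\in G}$ be an action on $(X,\mu)$. We use this terminology.

- $T$ is *mixing of all orders* if, for any bounded measurable $u_1,\dots,u_k$, we have $\int\prod_i u_i(T_{g_i}x)\,d\mu\to\prod_i\int u_i\,d\mu$ when $g_ig_j^{-1}\to\infty$ for all $i\ne j$.
- A *tower* $(Y,f,F)$ consists of a relatively compact $F\subset G$, a measurable $Y\subset X$ and a measurable $f:Y\to F$ such that $T_gf^{-1}(E)=f^{-1}(gE)$ whenever $E$ and $gE$ are Borel subsets of $F$.
- $T$ has *rank one* along a left Følner sequence $(F_n)$ if there are towers $(Y_n,f_n,F_n)$ such that each measurable set is a limit in measure of sets $f_n^{-1}(E_n)$.

Problem A was previously solved for:

- $\mathbb Z$ [Or], $\mathbb Z^2$ [AdSi], $\mathbb R$ [Pr], [Fa], and $\mathbb R^{d_1}\times\mathbb Z^{d_2}$ [DaSi];
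- infinite sums of finite groups [Da2] and locally normal groups [Da3];
- the Heisenberg group $H_3(\mathbb R)$ [Da1, Theorem 0.1].

Rank one is generic among mixing $\mathbb Z^d$-actions [Ba1], [Ba2]. Rudolph's original question, which does not ask for rank one, was settled for countable groups in [Da4] by means of Poisson suspensions.

Let $\Sigma$ be the group of finitely supported permutations of $\mathbb N$. Denote by $\mathcal E$ the smallest class of groups that is closed under extensions and under increasing countable unions of open subgroups, and contains

- (a) the solvable groups;
- (b) the almost connected amenable groups, in particular the compact ones;
- (c) the countable amenable groups that are residually elementary amenable;
- (d) the groups $\Gamma\times\Sigma$, where $\Gamma$ is any countable amenable group.

Our first main result is the following.

**Theorem 0.1.** *Every non-compact group in $\mathcal E$ has a free rank-one action that is mixing of all orders.*

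Thus Problem A is solved completely for connected groups, unimodular or not, and for Abelian groups. Class (c) includes all elementary amenable and all residually finite amenable countable groups.

We do not solve Problem A for all amenable groups. A rank-one action of a countable group produces Følner sets whose translates almost tile the group. The existence of such sets is an approximate form of an open question of Weiss [We] (see [CMR] for its present state). In the next two situations, this tiling problem is the only obstacle.

**Theorem 0.2.** *A countably infinite group $G$ has a free rank-one action that is mixing of all orders if either*

1. *$G$ has a rank-one action along a two-sided Følner sequence, or*
2. *$G$ has a rank-one action and infinitely many finite conjugacy classes (for instance, infinite center).*

The second problem we consider concerns joinings. Write $C_G(H)$ for the centralizer of $H$ in $G$.

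**Problem B** (del Junco [dJ]; see [Da1, Problem 3]). *For a closed non-compact subgroup $H\subset G$, find a free $G$-action whose restriction to $H$ is weakly mixing, is 2-fold simple, and has centralizer $\{T_g\mid g\in C_G(H)\}$.*

Solutions for special pairs appear in [dJ] and [Mad]. In [Da1, Theorem 0.2] the group is $H_3(\mathbb R)$, and $H$ is the center or its integer points. A *$k$-fold self-joining* of $T|_H$ is a measure on $X^k$ with marginals $\mu$ that is invariant under the diagonal action of $H$. For $\mathbf g\in G^k$, the *off-diagonal* $\mu_{\mathbf g}$ is the image of $\mu$ under $x\mapsto(T_{g_1}x,\dots,T_{g_k}x)$.

**Theorem 0.3.** *Every non-trivial simply connected nilpotent Lie group $G$ has a free rank-one action $T$, mixing of all orders, with the following property. For every closed subgroup $H\neq\{e\}$ and every $k$, each ergodic $k$-fold self-joining of $T|_H$ is a product, over the blocks of a partition of $\{1,\dots,k\}$, of off-diagonals with entries in $C_G(H)$. In particular:*

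1. *$T|_H$ is simple and its centralizer is $\{T_g\mid g\in C_G(H)\}$;*
2. *$T$ has minimal self-joinings of all orders.*

A single action therefore solves Problem B for all $H$ at once. This extends Theorems 0.1 and 0.2 of [Da1] to the class proposed in question (4) of [Da1, §8]. For non-central one-parameter and cyclic subgroups it goes beyond [Da1] even when $G=H_3(\mathbb R)$.

Our actions come from the $(C,F)$-construction [dJ], [Da1], with random spacers in the tradition of Ornstein [Or]. The main difference from [Da1] is that each set $C_{n+1}$ is cut out of a sample of a stationary random packing with finite range of dependence. Each step then changes the correlations only slightly, uniformly over the whole group. This is the type of closeness measured by Tikhonov's leash metric [Ti] and exploited in [Ba1].

Several other ingredients are borrowed. The thinning in Lemma 1.2 is modelled on Matérn's hard-core process [Mat]. The passage of tiles to extensions, and their lifting from quotients, adapt arguments of Weiss [We]. Approximating joinings by mixtures of off-diagonals is a standard method for rank-one systems [Ki], [Ry].

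Sections 1 and 2 are preparatory. In Section 3 we show that a tiling property, called loose tileability, yields a mixing rank-one action. Section 4 verifies this property and proves Theorems 0.1 and 0.2. Theorem 0.3 is proved in Section 5, and Section 6 lists what remains open.

## 1. Random packings

Let $\lambda$ be a left Haar measure on $G$, and define $\Delta$ by $\lambda(Bg)=\Delta(g)\lambda(B)$. Then $\check\lambda(B):=\lambda(B^{-1})=\int_B\Delta^{-1}d\lambda$ is a right Haar measure. For a function $\phi$ on $G$ and a set $Z\subset G$, put
$$\phi^Z(g):=\sum_{c\in Z}\phi(gc^{-1}).$$

Let $P$ be a relatively compact Borel set of positive measure. A *packing by $P$* is a point process $\mathcal C\subset G$ whose law is invariant under right translations and for which the sets $Pc$, $c\in\mathcal C$, are pairwise disjoint. Since $P^{-1}P$ is a neighborhood of $e$, the mean measure of $\mathcal C$ is locally finite. Hence it equals $\rho\check\lambda$ for a constant $\rho$, the *intensity*. For Borel $\phi\ge0$ and $g\in G$,
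$$\mathbb E\,\phi^{\mathcal C}(g)=\rho\int\phi\,d\lambda.\tag{1-1}$$
In particular, $\mathbb P(g\in A\mathcal C)=\rho\lambda(A)$ for Borel $A\subset P$. We call this number the *density of $A$*.

**Definition 1.1.** Let $K\ni e$ be compact and $0<\epsilon<1$. A *$(K,\epsilon)$-tile* is a compact set $A$ together with a packing by $P:=KA$ in which $A$ has density greater than $1-\epsilon$.

A *loose $(K,\epsilon)$-tile* consists of a compact set $A$, a finite set $S$ with $e\in S\subset\ker\Delta$, and a packing by $P:=KASS^{-1}$ such that

- (L1) the density of $A$ is greater than $1-\epsilon$;
- (L2) $\#\{s\in S\mid hs\in Ky\}\le\epsilon\,\#S$ for all $h\in A$ and $y\in G$;
- (L3) $(\sup_P\Delta)\log(2+\check\lambda(P))<\epsilon\lambda(A)$.

We call $G$ *tileable*, or *loosely tileable*, if the corresponding tiles exist for all $K$ and $\epsilon$.

Both conditions become stronger as $K$ grows and $\epsilon$ decreases. By inner regularity it suffices to find a relatively compact Borel $A$. Since $\rho\lambda(P)\le1$, we always have
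$$\lambda(A)>(1-\epsilon)\lambda(P).\tag{1-2}$$
If $G$ is unimodular, then $\lambda(P)\ge\lambda(K)$, so (L3) follows from (1-2) once $\lambda(K)$ is large. Thus (L3) need not be checked for non-compact unimodular groups. If $G$ is countable, then (L2) holds whenever $\#S\ge\#K/\epsilon$.

A random subset of $G$ is *local* if it can be realized as a measurable function of a Poisson process on $G\times M$ with intensity $\check\lambda\times m$, where $m$ is a finite measure, with the following property. For some compact $R_0$, its intersection with any compact $V$ is determined by the Poisson points over $R_0V$. For a local packing we require disjointness for every locally finite configuration of Poisson points.

**Lemma 1.2.** *Let $G$ be tileable, and let $\mathcal C$ be a packing of intensity $\rho>0$ by a compact set $P$. Let $\delta>0$ and let $S\neq\emptyset$ be finite. Then there is a packing $\mathcal B$ by $P$, of intensity greater than $(1-\delta)\rho$, with the following property. If the points $b\in\mathcal B$ receive independent uniform labels $s_b\in S$, then $\{s_b^{-1}b\mid b\in\mathcal B\}$ is local.*

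*Proof.* Put $W:=P^{-1}P$. By (1-2) there is a compact $B$ with $\lambda(B)>(1-\delta)\lambda(WB)$. Take a Poisson process of triples $(y,t,Z)$. Here $y$ is distributed according to $\check\lambda$, $t$ according to Lebesgue measure on $[0,\tau]$, and $Z$ is a copy of $\mathcal C\cap B$ whose points carry independent uniform labels.

For $c\in Z$, put $cy$ into $\mathcal B$, with the label of $c$, unless another triple $(y',t',Z')$ satisfies $t'\le t$ and $cy\in WBy'$. This rule commutes with right translations and ignores the labels. Whether a point $g$ is kept depends only on the triples over $(WB)^{-1}g$, which gives locality.

Translates of $P$ that come from one triple are disjoint. If $Pcy$ meets $Pc'y'$ for two different triples with $t'\le t$, then $cy\in WBy'$, so $cy$ was discarded. Thus $\mathcal B$ is a packing.

We have $\check\lambda\{y'\mid cy\in WBy'\}=\lambda(WB)$. By the Mecke formula [LP, Theorem 4.1],
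$$\mathbb E\,\#(\mathcal B\cap V)=\int_0^\tau e^{-t\lambda(WB)}dt\cdot\mathbb E\sum_{c\in\mathcal C\cap B}\check\lambda(c^{-1}V)=\frac{1-e^{-\tau\lambda(WB)}}{\lambda(WB)}\,\rho\lambda(B)\,\check\lambda(V).$$
Here we used $\check\lambda(c^{-1}V)=\Delta(c)\check\lambda(V)$. Now take $\tau$ large. ∎

A *test function on* a compact set $D$ is a continuous $\phi:G\to[0,1]$ vanishing outside $D$. Let $\mathcal C$ be a local packing by $D$. The *fields* $\phi^{\mathcal C}$ take values in $[0,1]$. There is a compact symmetric neighborhood $R$ of $e$ such that every $\phi^{\mathcal C}(g)$ is determined by the Poisson points over $Rg$. We call $R$ a *range* of $\mathcal C$.

The restrictions of the fields to finite sets $V_1,\dots,V_k$ are jointly independent if $V_i\cap R^2V_j=\emptyset$ for $i\ne j$.

**Lemma 1.3.** *Let $\Phi$ be a bounded measurable function of finitely many fields. Let $\omega$ be a finite measure on $G$ with compact support. Suppose that altering the fields on a Borel set $Y$ changes $\Phi$ by at most $\omega(Y)$. Then, with $n_R:=\check\lambda(R^4)/\check\lambda(R)$,*
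$$\mathbb P(|\Phi-\mathbb E\Phi|>\zeta)\le2\exp\left(-\frac{2\zeta^2}{n_R\,\omega(G)\sup_y\omega(R^3y)}\right).$$

*Proof.* Choose a maximal family of disjoint sets $Ry_j$. The sets $R^2y_j$ cover $G$, so there is a Borel partition of $G$ into sets $V_j\subset R^2y_j$. The restrictions of the Poisson process to the $V_j$ are independent. Altering the $j$-th restriction affects the fields only on $R^3y_j$. It therefore changes $\Phi$ by at most $d_j:=\omega(R^3y_j)$, and only finitely many $d_j$ are non-zero.

If $g\in R^3y_j$, then $Ry_j\subset R^4g$. Hence each point lies in at most $n_R$ of the sets $R^3y_j$, and $\sum d_j\le n_R\,\omega(G)$. McDiarmid's inequality [McD] bounds the probability in question by $2\exp(-2\zeta^2/\sum d_j^2)$, and the lemma follows. ∎

## 2. $(C,F)$-construction

We need the construction of [Da1, §2] without the assumption of unimodularity. Suppose that compact sets $F_n$ of positive measure and finite sets $C_{n+1}$, $n\ge0$, satisfy the following.

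- (I) There are compact sets $A_n$ and compact neighborhoods $K_n$ of $e$ such that $K_nA_n\subset F_n$, $\lambda(A_n)/\lambda(F_n)\to1$, and every compact set lies in $K_n$ for all large $n$.
- (II) The sets $F_nc$, $c\in C_{n+1}$, are disjoint subsets of $F_{n+1}$.
- (III) $\prod_n\lambda(F_nC_{n+1})/\lambda(F_{n+1})>0$.

By (I), $(F_n)$ is a left Følner sequence. Embed $X_n:=F_n\times C_{n+1}\times C_{n+2}\times\cdots$ into $X_{n+1}$ by multiplying the first two coordinates. Let $X:=\bigcup X_n$, and let $f_n:X_n\to F_n$ be the first coordinate.

Put $z_n:=\sum_{c\in C_n}\Delta(c)$, and give $c\in C_n$ the probability $\Delta(c)/z_n$. On $X_n$ take the product of these probabilities with $(z_1\cdots z_n)^{-1}\lambda|_{F_n}$. Since $\lambda(Ec)=\Delta(c)\lambda(E)$, the embeddings preserve measure. The resulting measure on $X$ is finite by (III). Normalize it to a probability $\mu$.

Write $[E]_n:=f_n^{-1}(E)$. Then $\mu([E]_n)=\mu(X_n)\lambda(E)/\lambda(F_n)$, and so $\mu([A_n]_n)\to1$. Hence almost every $x$ has the following property: for each compact $K$, we have $Kf_n(x)\subset F_n$ for some $n$, and then for all larger $n$.

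Restrict to these points. Define $T_gx$ by replacing $f_n(x)$ with $gf_n(x)$ for large $n$, keeping the later coordinates. This is a free Borel action preserving $\mu$. The maps $f_n$ generate the $\sigma$-algebra, and $f_{n+1}$ determines $f_n$. Thus the towers $(X_n,f_n,F_n)$ show that $T$ has rank one.

For a test function $\phi$ on $F_n$, let $[\phi]_n$ equal $\phi\circ f_n$ on $X_n$ and $0$ elsewhere. Then $\phi^{C_{n+1}}$ is a test function on $F_{n+1}$, and
$$[\phi]_n=[\phi^{C_{n+1}}]_{n+1}.$$
We call $\phi^{C_{n+1}\cdots C_m}$ the *lift* of $\phi$ to level $m$. Since $A_n$ lies in the interior of $F_n$, the functions $[\phi]_n$, $n\geq 0$, are $L^1$-dense among the measurable functions $X\to[0,1]$.

## 3. Mixing rank-one actions of loosely tileable groups

For a packing $\mathcal C$ by $D$, test functions $\boldsymbol\phi=(\phi_1,\dots,\phi_k)$ on $D$ and $\mathbf g\in G^k$, put
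$$M_{\mathcal C}(\boldsymbol\phi,\mathbf g):=\mathbb E\prod_{i=1}^k\phi_i^{\mathcal C}(g_i).$$
This quantity is unchanged when all $g_i$ are multiplied on the right by the same element. The next proposition is the inductive step.

**Proposition 3.1.** *Let $G$ be tileable. Let $\mathcal C$ be a local packing by a compact set $D$ in which $D$ has density greater than $1-\delta$, where $\delta<1/4$. Fix a finite set $\mathcal T$ of test functions on $D$, an integer $l\ge1$ and $\eta>0$. Then there are a compact $K_*$ and $\epsilon_*>0$ with the following property.*

*Take any loose $(K,\epsilon)$-tile $(A,S)$ with $K\supset K_*$ and $\epsilon<\epsilon_*$, and put $F:=KAS$. Then there is a local packing $\mathcal C'$ by $F$, in which $F$ has density greater than $1-2\epsilon$, such that the following holds with probability at least $1/2$. For a realization $Z$ of $\mathcal C$, the finite set $C:=\{c\in Z\mid Dc\subset F\}$ satisfies*

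1. *$\lambda(DC)\ge(1-4\delta)(1-\epsilon)\lambda(F)$;*
2. *$|M_{\mathcal C'}(\boldsymbol\phi^C,\mathbf g)-M_{\mathcal C}(\boldsymbol\phi,\mathbf g)|<\eta$ for all $k\le l$, $\boldsymbol\phi\in\mathcal T^k$ and $\mathbf g\in G^k$.*

*Here $\boldsymbol\phi^C:=(\phi_1^C,\dots,\phi_k^C)$.*

*Proof.* Let $R$ be a range of $\mathcal C$. Fix $\zeta>0$ with $2^l(2l+2)\zeta<\eta/2$. Choose a compact symmetric neighborhood $U$ of $e$ such that $|\phi(ug)-\phi(g)|\le\zeta$ for all $\phi\in\mathcal T$, $u\in U^2$ and $g\in G$. The sum $\sum_{c\in Z}(\phi(ugc^{-1})-\phi(gc^{-1}))$ has at most one positive and at most one negative term. Therefore
$$|\phi^Z(ug)-\phi^Z(g)|\le\zeta\qquad(u\in U^2).\tag{3-1}$$

Put $K_*:=DD^{-1}\cup R^2\cup U^2$. If $g\in Dc$, then $Dc\subset DD^{-1}g$. Hence
$$\phi^C(g)=\phi^Z(g)\quad\text{whenever }DD^{-1}g\subset F,\text{ in particular for }g\in AS.\tag{3-2}$$
For the same reason, $A\cap DZ\subset DC$. As $\mathbb E\,\lambda(A\setminus D\mathcal C)<\delta\lambda(A)$, Markov's inequality and (1-2) give assertion 1 with probability at least $3/4$.

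For $k\le l$, $\boldsymbol\phi\in\mathcal T^k$ and $\mathbf g\in G^k$, define $A_{\mathbf g}:=\bigcap_ig_i^{-1}A$ and
$$\Psi_{\mathbf g}(h):=\frac1{\#S}\sum_{s\in S}\prod_i\phi_i^Z(g_ihs),\qquad
\Phi_{\mathbf g}:=\frac1{\lambda(F)}\int_{A_{\mathbf g}}|\Psi_{\mathbf g}(h)-M_{\mathcal C}(\boldsymbol\phi,\mathbf g)|\,d\lambda(h).$$
The first two steps show that, if $\epsilon_*$ is small, then with probability at least $3/4$
$$\Phi_{\mathbf g}\le(2l+2)\zeta\quad\text{for all }k\le l,\ \boldsymbol\phi\in\mathcal T^k,\ \mathbf g\in G^k.\tag{3-3}$$

*Step 1: a fixed tuple.* Let $h\in A_{\mathbf g}$. Each product in $\Psi_{\mathbf g}(h)$ has mean $M_{\mathcal C}(\boldsymbol\phi,\mathbf g)$. The products indexed by $s$ and $s'$ are independent unless $g_ihs\in R^2g_jhs'$ for some $i,j$. Since $g_ih\in A$, condition (L2) shows that for each $s'$ this occurs for at most $l^2\epsilon\#S$ elements $s$. Thus $\Psi_{\mathbf g}(h)$ has variance at most $l^2\epsilon$, and $\mathbb E\Phi_{\mathbf g}\le l\sqrt\epsilon$.

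All the points $g_ihs$ lie in $F$, and $h\mapsto g_ihs$ preserves $\lambda$ because $\Delta(s)=1$. So Lemma 1.3 applies to $\Phi_{\mathbf g}$ with $\omega:=l\,\lambda|_F/\lambda(F)$. If $R^3y$ contains a point $h\in F$, then $R^3y\subset R^6h$. Hence
$$\sup_y\omega(R^3y)\le l\,\lambda(R^6)\sup\nolimits_F\Delta\big/\lambda(F).$$
Together with (L3), this gives
$$\mathbb P(\Phi_{\mathbf g}>l\sqrt\epsilon+\zeta)\le2(2+\check\lambda(F))^{-\beta/\epsilon},\tag{3-4}$$
where $\beta>0$ depends only on $R$, $l$ and $\zeta$.

*Step 2: all tuples.* Let $\mathcal G:=\{g\mid\lambda(A\cap g^{-1}A)>\zeta\lambda(F)\}$. Choose a maximal subset $\mathcal N\subset\mathcal G$ for which the sets $U\gamma$, $\gamma\in\mathcal N$, are disjoint. Then $\mathcal G\subset U^2\mathcal N$.

Since $UA\subset F$, we have $\lambda(A\cap g^{-1}F)>\zeta\lambda(F)$ for $g\in U\mathcal N$. On the other hand,
$$\int\lambda(A\cap g^{-1}F)\,d\check\lambda(g)=\lambda(A)\check\lambda(F).$$
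Consequently $\#\mathcal N\le\check\lambda(F)/(\zeta\check\lambda(U))$.

Sum (3-4) over $k\le l$, $\boldsymbol\phi\in\mathcal T^k$ and $\boldsymbol\gamma\in\mathcal N^k$. The total is at most a constant times $(2+\check\lambda(F))^{l-\beta/\epsilon}$, where the constant does not depend on the tile. For small $\epsilon_*$ it is less than $1/4$. Fix a realization with $\Phi_{\boldsymbol\gamma}\le l\sqrt\epsilon+\zeta$ for all these tuples.

Now let $\mathbf g$ be arbitrary. Multiplying all $g_i$ on the right by $g_1^{-1}$ does not change $\Phi_{\mathbf g}$, so assume $g_1=e$. If some $g_i\notin\mathcal G$, then $\lambda(A_{\mathbf g})\le\zeta\lambda(F)$ and $\Phi_{\mathbf g}\le\zeta$.

Otherwise $g_i=u_i\gamma_i$ with $u_i\in U^2$ and $\gamma_i\in\mathcal N$. By (3-1), passing from $\mathbf g$ to $\boldsymbol\gamma$ changes each of $\Psi$ and $M_{\mathcal C}$ by at most $l\zeta$. Moreover $A_{\mathbf g}\setminus A_{\boldsymbol\gamma}\subset\bigcup_i\gamma_i^{-1}(F\setminus A)$, which has measure at most $l\epsilon\lambda(F)$ by (1-2). Hence
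$$\Phi_{\mathbf g}\le l\sqrt\epsilon+\zeta+2l\zeta+l\epsilon,$$
and (3-3) follows for small $\epsilon_*$.

*Step 3: the new packing.* Lemma 1.2 gives a packing $\mathcal B$ by $P=FS^{-1}$, of some intensity $\rho$, in which $A$ has density greater than $1-2\epsilon$. Let $\mathcal C':=\{s_b^{-1}b\mid b\in\mathcal B\}$. Since $Ab\subset Fs_b^{-1}b\subset Pb$, this is a local packing by $F$ with the required density.

Fix $Z$ satisfying (3-3), and fix $\boldsymbol\phi$ and $\mathbf g$. From here on only $\mathcal B$ and its labels are random. With probability at least $1-2l\epsilon$, all $g_i$ lie in $A\mathcal B$. On this event, split $\{1,\dots,k\}$ into blocks $I$ according to the point $b_I\in\mathcal B$ for which $g_i\in Ab_I$. By (3-2),
$$(\phi_i^C)^{\mathcal C'}(g_i)=\phi_i^Z(g_ib_I^{-1}s_{b_I})\qquad(i\in I).$$
The labels are independent. So the conditional expectation of $\prod_i(\phi_i^C)^{\mathcal C'}(g_i)$ given $\mathcal B$ equals $\prod_I\Psi_{\mathbf g_I}(b_I^{-1})$, where the subscript $I$ denotes a subtuple.

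If $j\in J$, then $R^2g_j\subset Pb_J$. Hence $g_i\notin R^2g_j$ for indices in different blocks, and
$$M_{\mathcal C}(\boldsymbol\phi,\mathbf g)=\prod_IM_{\mathcal C}(\boldsymbol\phi_I,\mathbf g_I).$$
All factors lie in $[0,1]$, so the two products differ by at most
$$\sum_{\emptyset\ne I\subset\{1,\dots,k\}}\ \sum_{b\in\mathcal B}1_{A_{\mathbf g_I}}(b^{-1})\,\big|\Psi_{\mathbf g_I}(b^{-1})-M_{\mathcal C}(\boldsymbol\phi_I,\mathbf g_I)\big|.$$
By (1-1), the expectation of this sum is $\rho\lambda(F)\sum_I\Phi_{\mathbf g_I}$. Since $\rho\lambda(F)\le1$, it is less than $\eta/2$ by (3-3). Requiring $2l\epsilon_*<\eta/2$, we obtain assertion 2. ∎

**Theorem 3.2.** *Every loosely tileable group has a free rank-one action that is mixing of all orders.*

*Proof.* We choose loose $(K_n,\epsilon_n)$-tiles $(A_n,S_n)$ inductively, with $\epsilon_n\le2^{-n-4}$ and with $K_n$ exhausting $G$ as in (I). We put $F_n:=K_nA_nS_n$. We also choose local packings $\mathcal C_n$ by $F_n$ of density greater than $1-2\epsilon_n$. Lemma 1.2 provides $\mathcal C_0$.

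Once $F_n$ is defined, fix a sequence $(\phi_{n,m})_{m\ge0}$ that is uniformly dense among the test functions on $F_n$. Let $\mathcal T_n$ consist of the lifts to level $n$ of all $\phi_{j,m}$ with $j,m\le n$. Apply Proposition 3.1 to $\mathcal C_n$ and $\mathcal T_n$, with $\delta=2\epsilon_n$, $l=n+1$ and $\eta=2^{-n}$. This gives $F_{n+1}$, $\mathcal C_{n+1}$, a realization $Z_n$ of $\mathcal C_n$, and $C_{n+1}\subset Z_n$.

Conditions (I)–(III) follow from (1-2) and assertion 1 of the proposition. Let $T$ be the associated action. We claim that, for $k\le n+1$, $\boldsymbol\phi\in\mathcal T_n^k$ and **all** $\mathbf g\in G^k$,
$$\left|\int\prod_i[\phi_i]_n(T_{g_i}x)\,d\mu-M_{\mathcal C_n}(\boldsymbol\phi,\mathbf g)\right|\le2^{1-n}.\tag{3-5}$$

Let $\boldsymbol\psi$ be the lift of $\boldsymbol\phi$ to a level $m>n$. Repeated use of assertion 2 gives
$$|M_{\mathcal C_m}(\boldsymbol\psi,\mathbf g)-M_{\mathcal C_n}(\boldsymbol\phi,\mathbf g)|\le2^{1-n}.$$
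Keep $\mathbf g$ fixed, take $m$ so large that all $g_i\in K_m$, and set
$$J_m:=\frac1{\lambda(F_m)}\int_{A_m}\prod_i\psi_i(g_ih)\,d\lambda(h).$$
The set $[A_m]_m$ contributes $\mu(X_m)J_m$ to the integral in (3-5). By (1-1), the event $\{e\in A_m\mathcal C_m\}$ contributes $\rho_m\lambda(F_m)J_m$ to $M_{\mathcal C_m}(\boldsymbol\psi,\mathbf g)$, where $\rho_m$ is the intensity of $\mathcal C_m$. The measures of this set and of this event tend to $1$, and so do $\mu(X_m)$ and $\rho_m\lambda(F_m)$. Letting $m\to\infty$ proves (3-5).

Let $R_n$ be a range of $\mathcal C_n$. If $g_ig_j^{-1}\notin R_n^2$ for all $i\neq j$, then $M_{\mathcal C_n}(\boldsymbol\phi,\mathbf g)$ is the product of the $k$ one-point expectations. Apply (3-5) to the tuple and to each of its entries. This yields
$$\left|\int\prod_i[\phi_i]_n(T_{g_i}x)\,d\mu-\prod_i\int[\phi_i]_n\,d\mu\right|\le(k+1)2^{1-n}.$$
The families $\{[\phi]_n\mid\phi\in\mathcal T_n\}$ increase with $n$, and their union is $L^1$-dense among the $[0,1]$-valued functions. Therefore $T$ is mixing of all orders. ∎

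## 4. Examples of loosely tileable groups

Call a group *good* if it is compact or loosely tileable. Good groups are tileable: in a compact group, take $A=G$ and one Haar-distributed point.

If $\mathcal C_H$ is a packing in a closed subgroup $H$, then the law of $\mathcal C_Hg$ depends only on the coset $Hg$. We call $\mathcal C_Hg$ a *copy* of $\mathcal C_H$ on that coset. When $H$ is open, independent copies on all right cosets form a packing in $G$ with the same densities.

Let $N$ be a closed normal subgroup of $G$, and let $\pi:G\to Q:=G/N$ be the quotient map. Fix a Borel section $\sigma$ with $\sigma(e)=e$ that takes compact sets to relatively compact sets [Mac, Lemma 1.1].

**Lemma 4.1.** *Given packings $\mathcal C_Q$ by $P_Q$ in $Q$ and $\mathcal C_N$ by $P_N$ in $N$, there is a packing in $G$ by $\sigma(P_Q)P_N$. For Borel $A_Q\subset P_Q$ and $A_N\subset P_N$, the density of $\sigma(A_Q)A_N$ is the product of their densities.*

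*Proof.* Place an independent copy of $\mathcal C_N$ on $\pi^{-1}(c)$ for each $c\in\mathcal C_Q$. The law of the union is right-invariant. To check disjointness, first project to $Q$ and then use disjointness in $N$.

The identity is covered by a translate of $\sigma(A_Q)A_N$ exactly when two things happen. First, $c^{-1}\in A_Q$ for some $c\in\mathcal C_Q$; such a $c$ is unique. Second, the $A_N$-translates of the copy on $\pi^{-1}(c)$ cover the point $\sigma(c^{-1})^{-1}$. Given $\mathcal C_Q$, the second event has probability equal to the density of $A_N$. ∎

**Proposition 4.2.** *The groups $\mathbb R$ and $\mathbb Z$ are good. The class of good groups is closed under extensions and under increasing countable unions of open subgroups.*

*Proof.* In $\mathbb R$ or $\mathbb Z$, let $K\subset[-r,r]$ with $r\in\mathbb N$. Take $S=\{0,3r,\dots,3r(m-1)\}$ with $m\ge1/\epsilon$, and $A=[-L,L]$ with $L$ a large integer. For the packing, take a uniformly random translate of the progression with step $2L+2r+6rm+1$.

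*Extensions.* Let $N$ and $Q$ be good. Suppose first that $N$ is non-compact. Given $K$ and $\epsilon$, take a $(\pi(K),\epsilon/2)$-tile $A_Q$, and put $P_Q:=\pi(K)A_Q$. Choose a compact $K'\subset N$ containing
$$N\cap\sigma(P_Q)^{-1}KK^{-1}\sigma(P_Q).$$
Take a loose $(K',\epsilon')$-tile $(A_N,S)$ in $N$ with $\epsilon'\le\epsilon/2$, and put $P_N:=K'A_NSS^{-1}$.

Let $A:=\sigma(A_Q)A_N$. Then $K\sigma(A_Q)\subset\sigma(P_Q)K'$, so $KASS^{-1}\subset\sigma(P_Q)P_N$. Lemma 4.1 gives (L1).

If $h=\sigma(q)n\in A$ and $hs,hs'\in Ky$, then $ns\in K'ns'$. So (L2) is inherited from $N$.

Finally, $\Delta|_N=\Delta_N$, and $\lambda$ is the image of $\lambda_Q\times\lambda_N$ under $(q,n)\mapsto\sigma(q)n$. Let $b$ bound $\Delta^{\pm1}$ on $\sigma(P_Q)$. For $P':=\sigma(P_Q)P_N$ we have
$$\lambda(A)=\lambda_Q(A_Q)\lambda_N(A_N),\qquad\sup_{P'}\Delta\le b\sup_{P_N}\Delta_N,\qquad\check\lambda(P')\le b\,\lambda_Q(P_Q)\check\lambda_N(P_N).$$
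The sets $A_Q,P_Q$ and the number $b$ were fixed before $\epsilon'$. Thus (L3) holds for small $\epsilon'$.

Now let $N$ be compact and $Q$ non-compact. Normalize $\lambda_N(N)=1$, and note that $\Delta=\Delta_Q\circ\pi$. A loose $(\pi(K),\epsilon)$-tile $(A_Q,S_Q)$ yields the loose $(K,\epsilon)$-tile $(\pi^{-1}(A_Q),\sigma(S_Q))$, by Lemma 4.1. If both $N$ and $Q$ are compact, so is $G$.

*Unions.* Let $G=\bigcup G_n$ be non-compact. Any compact $K$ lies in some $G_n$. If the $G_n$ are eventually non-compact, take a loose tile in such a $G_n$ and use copies on its cosets.

Otherwise $G$ is unimodular, and we may assume $K=G_n$. Choose $m$ with $[G_m:G_n]\ge1/\epsilon$. Let $A=G_m$, and let $S\ni e$ be a transversal in $G_m$ for the normal core of $G_n$ in $G_m$. Put an independent uniform point in each right coset of $G_m$. For $h\in A$, the set $hS$ is again a transversal of the core, which gives (L2). ∎

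**Corollary 4.3.** *Countable elementary amenable groups, solvable groups and almost connected amenable groups are good.*

*Proof.* Countable Abelian groups are unions of finitely generated ones, and so are good. Elementary amenable groups arise from finite and Abelian groups by extensions and directed unions alone [Ch].

A locally compact Abelian group has an open subgroup that is the product of $\mathbb R^d$ and a compact group. So it is good. The closed derived series then handles solvable groups.

An almost connected group has a compact normal subgroup whose quotient is a Lie group with finitely many components. A connected amenable Lie group is compact modulo its solvable radical; see [Pa, Chapter 3]. Proposition 4.2 completes the proof. ∎

For classes (c) and (d) we use a discrete form of the thinning in Lemma 1.2.

**Lemma 4.4.** *Let $K\ni e$ and $B\ne\emptyset$ be finite subsets of a countable group $Q$. There are random sets $B_y\subset B$, $y\in Q$, whose joint law is invariant under right translation of the index. The sets $KB_yy$ are pairwise disjoint, and $\mathbb E\,\#B_y=\#B/\#(K^{-1}KB)$.*

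*Proof.* Take independent uniform $t_y\in[0,1]$. Put $b\in B$ into $B_y$ if $t_y$ is the least of the numbers $t_{y'}$ with $by\in K^{-1}KBy'$. There are $\#(K^{-1}KB)$ such indices $y'$, and $y$ is one of them. This gives the expectation. If $KB_yy$ meets $KB_{y'}y'$, then $t_y\le t_{y'}\le t_y$. Hence $y=y'$ almost surely. ∎

**Proposition 4.5.** *A countable amenable, residually elementary amenable group $G$ is good.*

*Proof.* By Corollary 4.3 we may assume that $G$ is not elementary amenable. Fix $K$ and $\epsilon$. Choose $B$ with $\#B>(1-\epsilon)\#(K^{-1}KB)$, and an elementary amenable quotient $\pi:G\to Q$ that is injective on $K^{-1}KB$. Its kernel $N$ is infinite.

Take a $(\pi(K),\epsilon)$-tile $A_Q$ with packing $\mathcal C_Q$. Apply Lemma 4.4 to $\pi(K)$ and $\pi(B)$, and let
$$A_0:=\{b\sigma(y)\mid b\in B,\ y\in Q,\ \pi(b)\in B_y,\ \pi(b)y\in A_Q\}.$$
The disjointness in that lemma and the injectivity of $\pi$ on $KB$ show that $\pi$ is injective on $KA_0$. Also $\pi(KA_0)\subset\pi(K)A_Q$ and $\mathbb E\,\#A_0>(1-\epsilon)\#A_Q$.

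Fix an outcome with $\#A_0>(1-\epsilon)\#A_Q$. Then $\mathcal C_0:=\pi^{-1}(\mathcal C_Q)$ is a packing by $KA_0$ in which $A_0$ has density greater than $(1-\epsilon)^2$. It is a union of cosets of $N$.

We claim that $N$ has a subgroup $H$ that is either infinite cyclic or finite of order at least $\#K/\epsilon$. If no cyclic subgroup qualifies, then $N$ has finite exponent. Torsion elementary amenable groups are locally finite [Ch], so every finitely generated subgroup of $N$ is residually finite. By the solution of the restricted Burnside problem [Ze], a finitely generated residually finite group of finite exponent is finite. Thus $N$ is infinite and locally finite, and the claim follows.

In $H$ there are finite sets $A_H$ and $S\ni e$ with $\#S\ge\#K/\epsilon$, and a packing by $A_HSS^{-1}$ in which $A_H$ has density greater than $1-\epsilon$. For finite $H$ take $A_H=S=H$. For infinite cyclic $H$ take intervals.

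Place independent copies of this packing on the right $H$-cosets contained in $\mathcal C_0$. The result is a packing by $KA_0A_HSS^{-1}$ in which $A_0A_H$ has density greater than $(1-\epsilon)^3$. Hence $(A_0A_H,S)$ satisfies (L1) and (L2) with $3\epsilon$ in place of $\epsilon$. ∎

**Proposition 4.6.** *If $\Gamma$ is a countable amenable group, then $\Gamma\times\Sigma$ is loosely tileable.*

*Proof.* Let $\Sigma_n$ be the symmetric group on $\{1,\dots,n\}$. We may assume $K=K_1\times\Sigma_m$. It suffices to work in $\Gamma\times\Sigma_n$ for some large $n>m$ and then take copies on cosets.

Apply Lemma 4.4 to $K_1$ and a Følner set $B\subset\Gamma$, chosen so that $\mathbb E\,\#B_y>1-\epsilon$. Let $p(E):=\mathbb P(B_y=E)$. Choose a map $w$ from $\{1,\dots,n\}$ to the subsets of $B$ that takes each non-empty value $E$ exactly $\lfloor(1-\epsilon)p(E)n\rfloor$ times. Put
$$A:=\{(b,\tau)\in\Gamma\times\Sigma_n\mid b\in w(\tau^{-1}(n))\},\qquad S:=\{(e,s)\mid w\circ s=w\}.$$
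The set $A$ is invariant under $\Sigma_m$ on the left and under the group $S$ on the right. Moreover $\#S\to\infty$ as $n\to\infty$, so (L2) holds for large $n$.

Take $n$ independent copies $(B^i_y)_{y\in\Gamma}$, $1\le i\le n$, of the random family. Call $y$ *admissible* if some $\theta\in\Sigma_n$ satisfies $w(\theta(i))\subset B_y^i$ for all $i$. By the law of large numbers, $\mathbb P(y\text{ is admissible})\to1$.

For each admissible $y$, choose such a permutation $\theta_y$ uniformly and independently. Let $\mathcal C:=\{(y,\theta_y)\mid y\text{ admissible}\}$. Its law is right-invariant under $\Gamma$. It is also right-invariant under $\Sigma_n$, which merely permutes the $n$ copies.

Fix $\tau\in\Sigma_n$ and put $i:=\tau^{-1}(n)$. The section of $KA\cdot(y,\theta_y)$ over $\tau$ is
$$K_1w(\theta_y(i))\,y\subset K_1B^i_y\,y.$$
These sections are disjoint for different $y$. So $\mathcal C$ is a packing by $KA=KASS^{-1}$.

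Its intensity is $\mathbb P(e\text{ is admissible})/n!$, while $\#A=(n-1)!\sum_i\#w(i)$. The density of $A$ therefore tends to $(1-\epsilon)\mathbb E\,\#B_e>(1-\epsilon)^2$ as $n\to\infty$. ∎

*Proof of Theorem 0.1.* By Propositions 4.2, 4.5, 4.6 and Corollary 4.3, every group in $\mathcal E$ is good. Apply Theorem 3.2. ∎

*Proof of Theorem 0.2.* Let $(Y_n,f_n,F_n)$ be the towers of the given action. The base $Y_n^0:=T_h^{-1}f_n^{-1}(h)$ does not depend on $h\in F_n$. For $x$ distributed according to $\mu$, the set $\{c\mid T_cx\in Y_n^0\}$ is a packing by $F_n$. Its density is $\mu(Y_n)$, which tends to $1$.

Given $K$ and $\epsilon$, choose a finite $S\ni e$ with $\#S\ge\#K/\epsilon$. In case 2, choose it among the elements with finite conjugacy classes. Put
$$A_n:=\{h\mid KhSS^{-1}\subset F_n\}.$$
In case 1, $\#A_n/\#F_n\to1$ by the two-sided Følner property. In case 2, $hSS^{-1}\subset\widehat Sh$, where $\widehat S$ is the finite union of the conjugacy classes meeting $SS^{-1}$. So the left Follower property alone, applied to $K\widehat S$, gives the same limit.

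Thus $(A_n,S)$ satisfies (L1) and (L2) for large $n$, and Theorem 3.2 applies. ∎

## 5. The joining structure for nilpotent Lie groups

Let $G$ be as in Theorem 0.3. Fix a basis $E_1,\dots,E_d$ of its Lie algebra such that each $\operatorname{span}(E_i,\dots,E_d)$ is an ideal. Then $E_d$ is central. Write $g=\exp(x_1E_1)\cdots\exp(x_dE_d)$ and $\|g\|:=\max|x_i|$.

We use the following standard facts about these coordinates [CG, §1.2]. Haar measure is Lebesgue measure. The group operations, $\exp$ and $\log$ are polynomial. The $i$-th coordinate of a product is $x_i+y_i$ plus a polynomial in the coordinates of index less than $i$.

**Lemma 5.1.** *For each $q\ge1$ there is $m$ such that, for all large integers $N$, there is a loose $(K,2d/N)$-tile $(A,S)$ with $K=\{\|g\|\le N^q\}$ and $A\subset\{\|g\|\le N^m\}$.*

*Proof.* Choose $q'$ such that $KK^{-1}\subset\{\|g\|<N^{q'}\}$ for large $N$. Put
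$$S:=\{\exp(jN^{q'}E_d)\mid0\le j<N\}.$$
Since $S$ is central, $hs,hs'\in Ky$ implies $s=s'$. This gives (L2).

Consider the coordinate boxes
$$P':=\prod_i[-N^{m_i},N^{m_i}),\qquad A:=\prod_i[-N^{m_i}+N^{m_i-1},\,N^{m_i}-N^{m_i-1}].$$
Left multiplication by an element of $KSS^{-1}$ changes the $i$-th coordinate of a point of $A$ by $O(N^{c_i})$. The exponent $c_i\ge1$ depends only on $G,q,q'$ and $m_1,\dots,m_{i-1}$. Choose $m_i>c_i+1$ successively. Then $KASS^{-1}\subset P'$ for large $N$.

Apply Lemma 4.1 repeatedly to the series $\exp\operatorname{span}(E_i,\dots,E_d)$, with the sections $t\mapsto\exp(tE_i)$. This gives a packing by $P'$ of density $1$, in which $A$ has density $(1-1/N)^d$. So (L1) holds. Condition (L3) holds for large $N$ because $N^2\le\lambda(A)\le\lambda(P')\le2\lambda(A)$. ∎

Since $a^j=\exp(j\log a)$ is polynomial in $(j,a)$, we can fix $q$ with the following property. For any compact sets $D$ and $\Lambda$ and all large $N$,
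$$DD^{-1}a^j\subset\{\|g\|\le N^q\}\qquad(a\in\Lambda,\ 0\le j<N).\tag{5-1}$$
We use Lemma 5.1 with this $q$. For $\mathbf h\in G^k$, write $a^j\mathbf h:=(a^jh_1,\dots,a^jh_k)$.

**Lemma 5.2.** *Let $\mathcal C,\mathcal T,l,\eta$ be as in Proposition 3.1, let $\Lambda\subset G\setminus\{e\}$ be compact, and let $A$ be given by Lemma 5.1. With probability tending to $1$ as $N\to\infty$, a realization $Z$ of $\mathcal C$ satisfies*
$$\left|\frac1N\sum_{j=0}^{N-1}\Big(\prod_{i=1}^k\phi_i^Z(a^jh_i)-M_{\mathcal C}(\boldsymbol\phi,a^j\mathbf h)\Big)\right|<\eta\tag{5-2}$$
*for all $a\in\Lambda$, $k\le l$, $\boldsymbol\phi\in\mathcal T^k$ and $\mathbf h\in A^k$.*

*Proof.* Let $R$ be a range of $\mathcal C$. Since $\log a$ is bounded away from $0$ on $\Lambda$,
$$b:=\sup_{a\in\Lambda}\#\{j\in\mathbb Z\mid a^j\in R^6\}<\infty.$$
Fix $a,\boldsymbol\phi,\mathbf h$, and apply Lemma 1.3 with $\omega:=N^{-1}\sum_{i,j}\delta_{a^jh_i}$. We have $\omega(G)\le l$ and $\omega(R^3y)\le lb/N$. Hence the left side of (5-2) exceeds $\eta/2$ with probability at most $2e^{-\beta N}$. Here $\beta>0$ is independent of $N,a,\boldsymbol\phi,\mathbf h$.

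Choose $U$ so that (3-1) holds with $\zeta<\eta/(4l)$. The map
$$(j,a,h,a',h')\mapsto a'^jh'(a^jh)^{-1}$$
is polynomial and equals $e$ when $(a',h')=(a,h)$. So there is $m'$ with the following property for large $N$. The value lies in $U$ whenever $0\le j<N$ and the points $(a,h),(a',h')\in\Lambda\times A$ are $N^{-m'}$-close in coordinates.

By (3-1), it is enough to have the bound $\eta/2$ on an $N^{-m'}$-net in $\Lambda\times A^k$. Such a net can be chosen of size polynomial in $N$. A union bound finishes the proof. ∎

Now repeat the construction of Theorem 3.2. At step $n$, use the tile of Lemma 5.1 with a sufficiently large $N=N_n$. Choose $Z_n$ so that it also satisfies (5-2) with
$$\Lambda=\Lambda_n:=\{a\mid1/(n+1)\le\|a\|\le n+1\}.$$
This is possible because the conclusions of Proposition 3.1 hold with probability at least $1/2$. We also take $N_n$ so large that (5-1) holds for $D=F_n$ and $\Lambda_n$. Let $T$ be the resulting action.

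The measures on $X^k$ with all marginals $\mu$ form a compact metrizable convex set, under convergence on products of bounded measurable functions. Let $\mathcal O_k$ be the closure of $\{\mu_{\mathbf g}\mid\mathbf g\in G^k\}$ in this set.

**Proposition 5.3.** *If $a\ne e$, then every $k$-fold self-joining $\nu$ of $T_a$ lies in the closed convex hull of $\mathcal O_k$.*

*Proof.* Take $n\ge k$ with $a\in\Lambda_n$, and put $N=N_n$. For $\mathbf x\in([A_{n+1}]_{n+1})^k$, let $h_i:=f_{n+1}(x_i)$ and
$$\xi_{\mathbf x}:=\frac1N\sum_{j<N}\mu_{a^j\mathbf h}.$$
Let $u:=[\phi_1]_n\otimes\cdots\otimes[\phi_k]_n$ with $\phi_i\in\mathcal T_n$. By (5-1) and (3-2),
$$[\phi_i]_n(T_a^jx_i)=\phi_i^{Z_n}(a^jh_i)\qquad(0\le j<N).$$
Therefore (5-2) and (3-5) give
$$\left|\frac1N\sum_{j<N}u(T_a^jx_1,\dots,T_a^jx_k)-\int u\,d\xi_{\mathbf x}\right|\le3\cdot2^{-n}.$$

Let $\nu_n$ be the normalized $\nu$-average of $\xi_{\mathbf x}$ over $([A_{n+1}]_{n+1})^k$. It belongs to the closed convex hull of $\mathcal O_k$. The $\nu$-measure of this set tends to $1$, because the marginals of $\nu$ are $\mu$. Integrate the last inequality and use the invariance of $\nu$. We obtain $\int u\,d\nu_n\to\int u\,d\nu$ for every such $u$, from any fixed level. By density, $\nu_n\to\nu$. ∎

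*Proof of Theorem 0.3.* Let $\Xi$ be the set of pairs $(\mathcal P,\mathbf g)$, where $\mathcal P$ is a partition of $\{1,\dots,k\}$, $\mathbf g\in G^k$, and $g_i=e$ for the least index $i$ of each block. Put
$$\mu_{\mathcal P,\mathbf g}:=\bigotimes_{I\in\mathcal P}\mu_{\mathbf g_I}.$$

Every element of $\mathcal O_k$ has this form. Indeed, any sequence in $G^k$ has a subsequence along which each $g_ig_j^{-1}$ either converges or tends to infinity. Group together the indices for which it converges. Then use the continuity of the action in $L^1$ and mixing of all orders.

Define $\chi:X^k\to\Xi$ as follows. Two indices are in the same block if the corresponding coordinates lie in one $G$-orbit. The element $g_j$ is determined by $x_j=T_{g_j}x_i$, where $i$ is the least index in the block of $j$. The map $\chi$ is well defined and Borel, because the action is free and Borel. Orbits are $\mu$-null, since $G$ is not compact. Hence $\chi=(\mathcal P,\mathbf g)$ almost everywhere with respect to $\mu_{\mathcal P,\mathbf g}$.

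Let $\nu$ be an ergodic $k$-fold self-joining of $T|_H$. Apply Proposition 5.3 to any $a\in H\setminus\{e\}$. It shows that $\nu$ is the barycenter of a probability measure on the compact set $\mathcal O_k$. By the preceding paragraph,
$$\nu=\int\mu_{\chi(\mathbf x)}\,d\nu(\mathbf x).\tag{5-3}$$

Under $\chi$, the diagonal action of $h\in H$ becomes $(\mathcal P,\mathbf g)\mapsto(\mathcal P,h\mathbf gh^{-1})$. So this map preserves $\chi_*\nu$. By Poincaré recurrence, for almost every $(\mathcal P,\mathbf g)$ the sequence $h^ng_jh^{-n}$ returns infinitely often to a bounded set. This sequence is polynomial in $n$, hence constant.

Letting $h$ range over a countable dense subset of $H$, we find that all $g_j$ lie in $C_G(H)$ almost surely. Thus $\chi$ is $H$-invariant $\nu$-almost everywhere, and so it is constant by ergodicity. By (5-3), $\nu$ has the asserted form.

The subgroup $H$ is non-compact, so $T|_H$ is mixing. If a measure preserving transformation commutes with $T|_H$, its graph joining is therefore ergodic. That joining must be $\mu_{(e,g)}$ with $g\in C_G(H)$, so the transformation is $T_g$. Conversely, each such $T_g$ commutes with $T|_H$. The description of the joinings now gives assertion 1. The case $H=G$ gives assertion 2. ∎

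## 6. Concluding remarks and open problems

1. The natural full answer to Problem A would be that every non-compact amenable group has a mixing rank-one action. We have neither proved nor disproved this. The first paragraph of the proof of Theorem 0.2 shows that it would make every countable amenable group tileable. By Proposition 4.6, every countable amenable group is both a subgroup and a quotient of a solution. So no obstruction that passes to countable overgroups or extensions can give a counterexample.

2. Is every non-compact tileable group loosely tileable? For countable groups, a positive answer would make Problem A equivalent to the approximate form of Weiss's question.

3. Can $\Sigma$ be replaced by $\mathbb Z$ in Proposition 4.6? By Theorem 0.2, it would be enough to find any rank-one action of $\Gamma\times\mathbb Z$.

4. Lemma 5.2 relies on nearby orbits separating at most polynomially. For which other groups in $\mathcal E$ can the self-joinings of a mixing rank-one action be described as in Theorem 0.3?
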